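\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
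\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Car}{\mathcal{C}^{d}_{ar}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Efficient estimation of Archimedean copulas]{Every Archimedean copula
in dimension $d\geq 3$ can be estimated efficiently from ranks}
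\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question whether an Archimedean copula is determined by its Kendall
distribution function was raised in order to justify a nonparametric
estimator. We solve the underlying estimation problem in every dimension
$d\geq3$. We construct a rank-based estimator, itself an Archimedean copula,
which is asymptotically Gaussian at rate $\sqrt n$ and locally asymptotically
minimax at every Archimedean copula. No density, smoothness, strictness or
tail condition is imposed. The estimator reweights the sample so as to
equalize the pairwise Kendall's taus on lower orthants, and the main step is
to prove that every infinitesimal perturbation preserving these equalities is
tangent to the Archimedean family. The resulting description of the tangent
space shows that the empirical Kendall distribution function is inefficient
whenever the Williamson measure is not a point mass, by a factor exponential
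in $d$ at independence. If the Williamson measure is singular, the ranks are
asymptotically as informative as a direct sample from this measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $d$-dimensional copula is Archimedean if it has the form
\[
  C(u_1,\ldots,u_d)=\psi\big(\varphi(u_1)+\cdots+\varphi(u_d)\big),
  \qquad \bu\in\II^d:=[0,1]^d,
\]
for a generator $\psi$ with pseudo-inverse $\varphi$. Nonparametric inference
for the family $\Car$ of these copulas has largely been built on the Kendall
distribution function, the distribution function of $C(\bU)$ for $\bU\sim C$.
Genest and Rivest \cite{GR} introduced this approach for $d=2$. Genest,
Ne\v{s}lehov\'a and Ziegel \cite{GNZ} extended it to arbitrary dimension by
inverting the empirical Kendall distribution function. The consistency of
their estimator rests on the injectivity of the map from copulas to Kendall
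distribution functions, which they proved for $d=3$, conjectured for
$d\geq4$, and which has now been established by Dietrich \cite{D}. Injectivity
says that nothing is lost in passing to the Kendall distribution of an
infinite population. It leaves open the statistical question behind the
conjecture.

\begin{problem}
A sample of size $n$ is drawn from a distribution with unknown continuous
margins and unknown copula $C\in\Car$. How accurately can $C$ be estimated,
and which estimator attains this accuracy?
\end{problem}

For copulas with a finite-dimensional parameter this problem has a long
history. Information bounds were derived in \cite[Section~4.7]{BKRW},
efficient rank-based estimators for Gaussian copulas in \cite{KW,SAW}, and an
efficient sieve estimator for smooth parametric families in \cite{CFT}. For
unspecified generators, consistent estimators were studied in \cite{GNZ,ND},
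and recently in \cite{DT} for bivariate Archimax copulas and in \cite{Ted} for
dependent censoring. We know of no information bound in the literature for the
full family $\Car$. Likelihood methods do not apply to it directly, since its
members may be singular, may vanish on open sets, and may concentrate mass on
level surfaces which move with the generator (see \cite{KDT,MN}).

We solve the problem for all $d\geq3$ and all members of $\Car$. Let $\cM$ be
the family of probability measures $Q$ on $\R^d$ with continuous margins and
copula $C_Q\in\Car$. For $P\in\cM$ and $c\geq0$ consider the Hellinger ball
\[
  \cM_n(P,c):=\Big\{Q\in\cM\colon
  \int\big(\sqrt{\dd Q}-\sqrt{\dd P}\big)^2\leq \frac{c^2}{n}\Big\}.
\]
Estimators take values in the space $\BB$ of continuous functions on $\II^d$
with the uniform norm. A \emph{loss} is a bounded, continuous, even function
$\ell\colon\BB\to[0,\infty)$ with convex sublevel sets and $\ell(0)=0$.

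\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $\hat C_n\in\Car$ be the rank-based estimator defined in
Section~\ref{subsec:est}. For every $C\in\Car$ there is a centered Gaussian
element $\GG_C$ of $\BB$ such that the following holds for every $P\in\cM$
with copula $C$.
\begin{enumerate}
\item If $c\geq0$ and the $n$-th sample is drawn from $Q_n\in\cM_n(P,c)$, then
$\sqrt n\,(\hat C_n-C_{Q_n})$ converges weakly to $\GG_C$ in $\BB$.
\item Every sequence of estimators $T_n$, rank-based or not, and every loss
$\ell$ satisfy
\begin{equation}\label{eq:lam}
  \sup_{c>0}\ \liminf_{n\to\infty}\ \sup_{Q\in\cM_n(P,c)}
  \EE_Q\,\ell\big(\sqrt n\,(T_n-C_Q)\big)\ \geq\ \EE\,\ell(\GG_C),
\end{equation}
and equality holds for $T_n=\hat C_n$.
\item The limit law of every regular estimator is a convolution of the law of
$\GG_C$ with some probability measure.
\end{enumerate}
\end{theorem}

Efficiency is inherited by the generator of $\hat C_n$ and by functionals such
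as Kendall's tau and Spearman's rho (Corollary~\ref{cor:plugin}). The process
$\GG_C$ is determined by the tangent space of $\cM$, which we compute for
every Williamson measure (Theorem~\ref{thm:tangent}). This allows us to assess
the classical approach.

\begin{theorem}\label{thm:kendall}
Let $d\geq3$ and let $K_n$ be the empirical Kendall distribution function.
\begin{enumerate}
\item If the Williamson measure of $C\in\Car$ is not a point mass, then some
moment of $K_n$ has strictly larger asymptotic variance than the same moment
of the Kendall distribution of $\hat C_n$. No estimator $T_n\in\Car$ with
Kendall distribution function $K_n$ has the efficient limit $\GG_C$.
\item At the independence copula there is a linear combination of moments for
which the asymptotic efficiency of $K_n$ relative to $\hat C_n$ is
$O\big((27/32)^d\big)$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. Conditioned on a lower orthant, a member of
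$\cM$ still has an Archimedean copula (see \cite{Hofert}), so all its pairwise
Kendall's taus agree. We express this by countably many polynomial equations
$\theta_l(Q)=0$, and reweight the sample so that it nearly satisfies a growing
number of them. This removes the part of the sampling error that lies in the
span of the gradients of the $\theta_l$. The result is efficient if every
function $s$ orthogonal to these gradients is the score of a path in $\cM$,
and proving this is the main task. We first integrate the linearized equations
and obtain a vector field $h=(h_1(x_1),\ldots,h_d(x_d))$, which Hardy's
inequality controls with a constant independent of the generator
(Proposition~\ref{prop:field}). Wherever $h$ is nontrivial, the Williamson
measure is forced to have locally finite Fisher information
(Proposition~\ref{prop:structure}). Thus the regularity that one would usually
assume is a consequence of $s\in L^2$. Finally we approximate $h$ by smooth
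fields (Lemma~\ref{lem:approx}), from which paths can be built explicitly
(Lemma~\ref{lem:paths}).

Several ingredients come from elsewhere. Local and truncated versions of
Kendall's tau go back to Oakes \cite{Oakes} and Manatunga and Oakes \cite{MO}.
In differential form our equations are Leontief's separability conditions
\cite{Leontief}. Gaining efficiency by reweighting, and by using more and more
moment restrictions, is a classical device \cite{Chamberlain,PS,QL}. What is
new is the proof that these particular restrictions exhaust the information in
the Archimedean model at every one of its points.

Section~\ref{sec:prelim} fixes notation and recalls known results.
Section~\ref{sec:constraints} introduces the constraints and the estimator,
and Section~\ref{sec:tangent} determines the tangent space.
Theorems~\ref{thm:main} and~\ref{thm:kendall} are proved in
Section~\ref{sec:proof}.

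\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Archimedean copulas and Williamson measures}

From now on $d\geq3$ is fixed. Inequalities, maxima and minima of vectors are
taken coordinatewise, and $|\bx|:=\sum_j|x_j|$. We write $Qv:=\int v\,\dd Q$,
use $\Rightarrow$ for weak convergence and $\lesssim$ for inequality up to a
constant factor. The vector $\bS$ is uniformly distributed on the open unit
simplex $\{\bx>0\colon|\bx|=1\}$. We use the representation of McNeil and
Ne\v{s}lehov\'a \cite[Theorem~3.1]{MN}.

\begin{theorem}\label{thm:MN}
A copula $C$ belongs to $\Car$ if, and only if, it is the survival copula of
$R\,\bS$ for some random variable $R>0$ independent of $\bS$. In this case
$\psi(z)=\EE(1-z/R)_+^{d-1}$ generates $C$, we have
$\PP(R\,\bS>\bx)=\psi(|\bx|)$ for $\bx\geq0$, and
$(\varphi(U_1),\ldots,\varphi(U_d))$ is distributed as $R\,\bS$ for
$\bU\sim C$.
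\end{theorem}

The law of $1/R$ is the Williamson measure of $C$ (see \cite{KDT}). It is
unique up to scaling. We work with the law $\nu$ of $R$ and let
$b=\varphi(0)\in(0,\infty]$ be the right endpoint of its support. Since
$d\geq3$, the functions
\[
  f(z):=-\psi'(z),\qquad
  f_2(z):=(d-1)(d-2)\,\EE\big[R^{-2}(1-z/R)^{d-3}\ind\{R>z\}\big]
\]
are finite and non-increasing on $(0,\infty)$, positive exactly on $(0,b)$,
and satisfy $f(z)=\int_z^\infty f_2$. In particular, $f$ is locally Lipschitz.

Fix $P\in\cM$ with distribution function $F$, margins $F_j$ and copula $C$,
and put $\bF(\by):=(F_1(y_1),\ldots,F_d(y_d))$. For $\bY\sim P$ let
\[
  \bU:=\bF(\bY),\qquad X_j:=\varphi(U_j),\qquad R:=|\bX|,\qquad \bS:=\bX/R .
\]
Then $X_i$ has density $f$, and $(X_i,X_j)$ has density $f_2(x_i+x_j)$. Almost
surely $Y_j=F_j^{-1}(\psi(X_j))$, so we may regard elements of $L^2(P)$ as
functions of $\bX$. The maps $F_j^{-1}\circ\psi$ are strictly decreasing on
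$(0,b)$. They therefore carry every law on $(0,b)^d$ with continuous margins
and Archimedean survival copula to a member of $\cM$, preserving Hellinger
distances, and we identify such a law with its image. The norm of $L^2(P)$ is
$\|\cdot\|$, its subspace of centered functions is $L^2_0(P)$, and $L^2_0(R)$
consists of the centered functions of $R$ in $L^2(P)$.

\subsection{Scores and information bounds}

A \emph{path} with \emph{score} $s\in L^2_0(P)$ is a family $P_t\in\cM$,
defined for small $t>0$, such that
\[
  \lim_{t\downarrow0}\int\Big(\frac{\sqrt{\dd P_t}-\sqrt{\dd P}}{t}
  -\frac s2\sqrt{\dd P}\Big)^2=0 .
\]
Then $P_t=(1+ts)P+o(t)$ in the total variation norm $\|\cdot\|_{TV}$. Let
$\cT$ be the set of all scores. A diagonal argument shows that $\cT$ is closed.

Let $\BB_0$ consist of those $z\in\BB$ which vanish at $(1,\ldots,1)$ and
whenever a coordinate is zero. Write $z_j(u_j):=z(1,\ldots,u_j,\ldots,1)$. The
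derivative $\partial_jC(\bu)=f(\sum_i\varphi(u_i))/f(\varphi(u_j))$ is
continuous on $\{\bu\in\II^d\colon0<u_j<1\}$ and lies in $[0,1]$. Hence
\[
  (\cL z)(\bu):=z(\bu)-\sum_{j\colon 0<u_j<1}\partial_jC(\bu)\,z_j(u_j)
\]
defines a bounded operator $\cL\colon\BB_0\to\BB$. We need the following form
of a result of Segers \cite{Segers} and B\"ucher and Volgushev \cite{BV}.

\begin{lemma}\label{lem:delta}
Let $G_n$ be distribution functions with $\sqrt n\,(G_n-F)\to z\circ\bF$
uniformly, where $z\in\BB_0$, and let $D_n$ be any copula of $G_n$. Then
$\sqrt n\,(D_n-C)\to\cL z$ uniformly.
\end{lemma}

\begin{proof}
All error terms below are uniform in $\bu$. The jumps of the margins $G_{n,j}$
are $o(n^{-1/2})$, so there is $\by$ with $G_{n,j}(y_j)=u_j+o(n^{-1/2})$ for
all $j$. For $\bv:=\bF(\by)$ we get
\[
  v_j=u_j-\frac{z_j(u_j)+o(1)}{\sqrt n},\qquad
  D_n(\bu)=C(\bv)+\frac{z(\bu)+o(1)}{\sqrt n}.
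\]
Pass from $C(\bu)$ to $C(\bv)$ one coordinate at a time. If
$u_j\in[\delta,1-\delta]$, use the mean value theorem and the continuity of
$\partial_jC$. Otherwise use the Lipschitz property of $C$ and the fact that
$z_j(u_j)$ is small. Letting $\delta\downarrow0$ proves the claim.
\end{proof}

In particular, along a path with score $s$,
\begin{equation}\label{eq:Cdot}
  \sqrt n\,\big(C_{P_{1/\sqrt n}}-C\big)\to\dot C_s:=\cL z^s,\qquad
  z^s(\bu):=\EE[s\,\ind\{\bU\leq\bu\}].
\end{equation}
An estimator $T_n$ is \emph{regular} if $\sqrt n\,(T_n-C_{P_{1/\sqrt n}})$ has
the same weak limit under $P_{1/\sqrt n}$ for all paths.

We will prove that $\cT$ is a linear space. Granting this, let $\Pi$ be the
orthogonal projection of $L^2(P)$ onto $\cT$, and let $\ZZ$ be the centered
Gaussian process on $\II^d$ with covariance
$\EE[\Pi\ind\{\bU\leq\bu\}\cdot\Pi\ind\{\bU\leq\bv\}]$. Its increments have
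variance at most $|\bu-\bv|$, so it has a version in $\BB_0$. We define
\begin{equation}\label{eq:G}
  \GG_C:=\cL\ZZ=\sum_iN_i\,\dot C_{e_i}.
\end{equation}
Here $(e_i)$ is an orthonormal basis of $\cT$, the $N_i$ are independent
standard normal variables, and the series converges uniformly almost surely by
the It\^o--Nisio theorem. Thus $\GG_C$ takes values in the closure $\cS$ of
$\{\dot C_s\colon s\in\cT\}$. In view of \eqref{eq:Cdot}, the convolution and
minimax theorems \cite[Theorems~3.11.2 and~3.11.5]{VW} read as follows.

\begin{theorem}\label{thm:HLC}
If $\cT$ is a linear space, then \eqref{eq:lam} holds for all estimators and
losses, and the limit law of every regular estimator is a convolution of the
law of $\GG_C$ with a probability measure.
\end{theorem}

\section{A system of polynomial constraints}\label{sec:constraints}

\subsection{The constraints and the estimator}\label{subsec:est}

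For $\by,\by'\in\R^d$ and distinct indices $i,j,k$ put
$\sigma_i:=\sgn(y_i-y_i')$ and $\omega_{ijk}:=(\sigma_i-\sigma_j)\sigma_k$.
For $\alpha\in\N_0^d$ and a probability measure $Q$ with marginal distribution
functions $F_{Q,p}$ define
\begin{equation}\label{eq:theta}
  \theta_{ijk,\alpha}(Q):=\iint\omega_{ijk}(\by,\by')
  \prod_{p=1}^dF_{Q,p}(y_p\vee y_p')^{\alpha_p}\,\dd Q(\by)\,\dd Q(\by').
\end{equation}
For $\alpha=0$ this is the difference of the Kendall's taus of the pairs
$(i,k)$ and $(j,k)$. List these functionals as $\theta_1,\theta_2,\ldots$ in
order of non-decreasing $|\alpha|$. Writing each factor $F_{Q,p}$ as an
integral gives $\theta_l(Q)=Q^{\otimes m_l}\kappa_l$, where
$m_l=2+|\alpha|\leq l+1$. The symmetric kernel $\kappa_l$ is bounded by $2$
and depends only on the coordinatewise order of its arguments. The gradient of
$\theta_l$ at $Q$ is the $Q$-centered function
\[
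  \zeta_{l,Q}(\by):=m_l\Big(\int\kappa_l(\by,\cdot)\,\dd Q^{\otimes(m_l-1)}
  -\theta_l(Q)\Big).
\]
It is bounded by $4m_l$. We abbreviate $\zeta_l:=\zeta_{l,P}$ and let
$\cZ\subseteq L_0^2(P)$ be the closed span of the $\zeta_l$. Multilinearity
gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
  \|\zeta_{l,Q}-\zeta_l\|_\infty&\leq4m_l^2\,\|Q-P\|_{TV},\\
  |\theta_l(Q)-\theta_l(P)-(Q-P)\zeta_l|&\leq m_l^2\,\|Q-P\|_{TV}^2 .
\end{aligned}
\end{equation}

Let $\PP_n$ be the empirical measure of the sample $\bY_1,\ldots,\bY_n$. Fix
integers $L=L_n\to\infty$ with $L_n=o(n^\varepsilon)$ for every
$\varepsilon>0$, and put
\[
  \hat\theta:=(\theta_l(\PP_n))_{l\leq L},\qquad
  \hat\zeta:=(\zeta_{l,\PP_n})_{l\leq L},\qquad
  \hat\Gamma:=\PP_n\hat\zeta\hat\zeta^{\top}.
\]
Give the observation $\bY_i$ the weight
\begin{equation}\label{eq:weights}
  \frac1n\Big(1-\hat\zeta(\bY_i)^{\top}\big(\hat\Gamma+L^{-1}I\big)^{-1}
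  \hat\theta\Big).
\end{equation}
These weights sum to one. If some weight is not positive, replace all of them
by $1/n$. Let $\tilde F_n$ be the weighted empirical distribution function and
$\tilde C_n$ its checkerboard (multilinear) copula. Finally, choose
$\hat C_n\in\Car$, as a function of $\tilde C_n$, such that
\begin{equation}\label{eq:proj}
  \|\hat C_n-\tilde C_n\|_\infty\leq\inf_{D\in\Car}\|D-\tilde C_n\|_\infty
  +\frac1n .
\end{equation}
Both $\tilde C_n$ and $\hat C_n$ depend only on the ranks. As the ranks take
finitely many values, both are measurable.

\subsection{Solving the linearized constraints}

For $s\in L^2(P)$ and $\bx>0$ put
\begin{align*}
  \Sigma(\bx)&:=\EE[s\,\ind\{\bX>\bx\}],\\
  \Sigma_i(\bx)&:=f(x_i)\,\EE\big[s\,\ind\{X_p>x_p,\ p\neq i\}\mid
  X_i=x_i\big],\\
  \Sigma_{ik}(\bx)&:=f_2(x_i+x_k)\,\EE\big[s\,\ind\{X_p>x_p,\ p\neq i,k\}\mid
  X_i=x_i,\ X_k=x_k\big],
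\end{align*}
using regular conditional distributions. The function $\Sigma$ is continuous,
the others are locally integrable, and $\partial_i\Sigma=-\Sigma_i$ and
$\partial_k\Sigma_i=-\Sigma_{ik}$ in the sense of distributions. For $s=1$ we
have $\Sigma_i=f(|\bx|)$ and $\Sigma_{ik}=f_2(|\bx|)$ almost everywhere. In
particular, for every $s$, the function $\Sigma_i$ vanishes almost everywhere
outside $\Delta:=\{\bx>0\colon|\bx|<b\}$. On $\Delta$ define
\[
  D_{ij}(\bx):=\frac{\Sigma_i(\bx)-\Sigma_j(\bx)}{f(|\bx|)} .
\]

\begin{lemma}\label{lem:constraints}
All $\theta_l$ vanish on $\cM$, and $\cT$ is orthogonal to $\cZ$. If
$s\in L_0^2(P)$ is orthogonal to $\cZ$, then $\partial_kD_{ij}=0$ on $\Delta$
for all distinct $i,j,k$.
\end{lemma}

\begin{proof}
Let $\bX'$ be an independent copy of $\bX$ and $\bM:=\bX\wedge\bX'$. Almost
surely, $\omega:=\omega_{ijk}(\bY,\bY')$ equals $2$ if one of the two vectors
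attains the minimum in the coordinates $i,k$ and the other one in the
coordinate $j$. It equals $-2$ if this happens with $i$ and $j$ interchanged,
and $0$ otherwise. Hence, for fixed $x_p$, $p\notin\{i,j,k\}$, the signed
measure
\[
  B\mapsto\EE\big[s(\bX)\,\omega\,\ind\{(M_i,M_j,M_k)\in B\}\,
  \ind\{M_p>x_p,\ p\neq i,j,k\}\big]
\]
has density
\begin{equation}\label{eq:density}
  2\big(f\,\Sigma_{ik}+f_2\,\Sigma_j-f\,\Sigma_{jk}-f_2\,\Sigma_i\big),
\end{equation}
where $f$ and $f_2$ are evaluated at $|\bx|$. For $s=1$ this is zero, so
$\EE[\omega\mid\bM]=0$. The product in \eqref{eq:theta} equals
$\prod_p\psi(M_p)^{\alpha_p}$, whence $\theta_l(P)=0$. Since $P\in\cM$ was
arbitrary, the $\theta_l$ vanish on $\cM$, and \eqref{eq:taylor} shows that
every score is orthogonal to $\cZ$.

For $s\in L^2_0(P)$, the number $\EE[s\zeta_l]$ is the derivative of the
polynomial $t\mapsto\theta_l((1+ts)P)$ at $0$. Differentiating the margins in
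\eqref{eq:theta} produces $\omega$ times a bounded function of $\bM$, which
has mean zero. Therefore
\[
  \EE[s\zeta_l]=2\,\EE\Big[s(\bX)\,\omega\prod_p\psi(M_p)^{\alpha_p}\Big].
\]
If this vanishes for all $\alpha$, then $\EE[s(\bX)\omega\mid\bM]=0$ by the
Weierstrass theorem, so \eqref{eq:density} vanishes almost everywhere. On
$\Delta$ the expression \eqref{eq:density} equals $-2f^2\,\partial_kD_{ij}$.
\end{proof}

Let $\cW$ be the space of tuples $h=(h_1,\ldots,h_d)$ of locally absolutely
continuous functions on $[0,b)$ with $h_j(0)=0$ and $h_j'\in L^2(0,r)$ for all
$r<b$. We view $h$ as the vector field $(h_j(x_j))_j$ and write
\[
  H(\bx):=\sum_jh_j(x_j),\qquad \dv h(\bx)=\sum_jh_j'(x_j).
\]
Let $\Xi$ be the space of smooth functions $\xi$ with compact support in the
open unit simplex and $\EE\,\xi(\bS)=0$.

\begin{proposition}\label{prop:field}
Let $s\in L_0^2(P)$ be orthogonal to $\cZ$. There is $h\in\cW$ such that
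\begin{equation}\label{eq:hardy}
  \|h_i'(X_i)-h_j'(X_j)\|\leq4\,\|s\|\qquad\text{for all }i,j,
\end{equation}
and such that
\begin{equation}\label{eq:stein}
  \EE[s\,\phi(\bX)]=-\EE[(h\cdot\nabla\phi)(\bX)]
\end{equation}
for every $\phi(\bx)=\vartheta(|\bx|)\,\xi(\bx/|\bx|)$ with
$\vartheta\in C_c^\infty(0,\infty)$ and $\xi\in\Xi$ whose support lies in
$(0,b)^d$.
\end{proposition}

\begin{proof}
Since $D_{ij}-D_{ik}=D_{kj}$, Lemma~\ref{lem:constraints} shows that the
distribution $\partial_iD_{ij}$ does not depend on $j\neq i$. It is
annihilated by $\partial_p$ for each $p\neq i$, as one sees by choosing
$j\notin\{i,p\}$. Because $\Delta$ is convex, it is a distribution in $x_i$
alone. Let $q_i$ be a primitive of it on $(0,b)$. Then
$D_{ij}-q_i(x_i)+q_j(x_j)$ has gradient zero. Using $D_{ij}=D_{i1}-D_{j1}$ we
can adjust the constants so that
\begin{equation}\label{eq:Dq}
  D_{ij}(\bx)=q_i(x_i)-q_j(x_j)\qquad\text{on }\Delta .
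\end{equation}
Integrating against a test function in the other variables shows that $q_i$ is
a locally integrable function.

Let the coordinates other than $x_i,x_j$ tend to zero in \eqref{eq:Dq}. For
almost all $(x_i,x_j)$ with $x_i+x_j<b$ this gives
\begin{equation}\label{eq:averages}
  q_i(x_i)-q_j(x_j)=\EE[s\mid X_i=x_i,\,X_j>x_j]-\EE[s\mid X_j=x_j,\,X_i>x_i].
\end{equation}
If $Z$ has a continuous distribution function, $V$ is square integrable and
$m(z):=\EE[V\mid Z>z]$, then $\EE\,m(Z)^2\leq4\,\EE V^2$. After a quantile
transformation this is Hardy's inequality on $(0,1)$. Applying it
conditionally on $X_i$ and on $X_j$, respectively, to the two terms in
\eqref{eq:averages} yields $\|q_i(X_i)-q_j(X_j)\|\leq4\|s\|$. Hence
$\int(q_i(x)-q_j(x_j))^2f_2(x+x_j)\,\dd x$ is finite for arbitrarily small
$x_j$. Since $f_2$ is positive and non-increasing on $(0,b)$, we obtain
$q_i\in L^2(0,r)$ for all $r<b$. So $h_i(x):=\int_0^xq_i$ defines $h\in\cW$
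satisfying \eqref{eq:hardy}.

By \eqref{eq:Dq}, the continuous function $\Sigma+f(|\bx|)H$ is annihilated on
$(0,b)^d$ by all operators $\partial_i-\partial_j$. It therefore equals
$\eta(|\bx|)$ for a continuous function $\eta$. With
$\partial:=\partial_1\cdots\partial_d$, Fubini's theorem gives
\[
  \EE[s\phi]=\int\Sigma\,\partial\phi\,\dd\bx
  =\int\eta(|\bx|)\,\partial\phi\,\dd\bx
  -\sum_j\int f(|\bx|)\,h_j(x_j)\,\partial\phi\,\dd\bx .
\]
The first integral on the right vanishes. For smooth $\eta$ this follows by
integration by parts from $\EE\,\xi(\bS)=0$, and in general by approximation.
The $j$-th term of the sum equals $\EE[h_j(X_j)\,\partial_j\phi(\bX)]$, again
by Fubini's theorem, because $f(|\bx|)$ is the function $\Sigma_j$ belonging
to $s=1$. This proves \eqref{eq:stein}.
\end{proof}

\section{The tangent space}\label{sec:tangent}

We call $\nu$ \emph{regular above} $a\geq0$ if on $(a,\infty)$ it has the form
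\[
  \nu(\dd r)=g(r)\,\frac{r^{d-1}}{(d-1)!}\,\dd r,
\]
where $g$ is locally absolutely continuous and $\rho:=g'/g$ is locally square
integrable with respect to $\nu$. Then $\bX$ has density $g(|\bx|)$ on
$\{|\bx|>a\}$. We set $\rho:=0$ wherever it is not defined in this way. Let
\[
  a_\nu:=\inf\Big\{a>0\colon\nu\text{ is regular above }a\text{ and }
  \int_{(a,\infty)}\frac{\rho(r)^2}{r}\,\nu(\dd r)<\infty\Big\}\in[0,b].
\]
A tuple $h\in\cW$ is \emph{admissible} if $h=0$, or if it vanishes on $[0,a]$
for some $a<b$ above which $\nu$ is regular. In the second case $R<b$ almost
surely. For admissible $h$ put
\[
  s_h:=\dv h(\bX)+\rho(R)H(\bX)-\EE\big[\dv h(\bX)+\rho(R)H(\bX)\mid R\big],
\]
where conditioning on $R$ means integrating over $\bS$.

Let $\cA$ be the space of tuples $(\beta_j+\beta x)_{j\leq d}$ of affine
functions with a common slope. Let $\cH_\nu$ consist of $0$ and of all smooth
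tuples on $[0,\infty)$ which vanish on $[0,a]$ for some $a>a_\nu$ and which in
addition
\begin{itemize}
\item vanish on $[b,\infty)$, if $b<\infty$;
\item agree with an element of $\cA$ outside a bounded set, if $b=\infty$.
\end{itemize}
This section is devoted to the following result.

\begin{theorem}[Tangent space]\label{thm:tangent}
For every $P\in\cM$,
\[
  \cT=\{s\in L^2_0(P)\colon s\perp\cZ\}
  =L_0^2(R)\oplus\overline{\{s_h\colon h\in\cH_\nu\}} .
\]
\end{theorem}

\subsection{A priori regularity}

For a tuple $w$ of functions and $r>0$ put
\[
  \|w\|_r^2:=\sum_j\EE\,w_j(rS_j)^2=\sum_j\int w_j^2\,\varpi_r\,\dd x,\qquad
  \varpi_r(x):=\frac{d-1}{r}\Big(1-\frac xr\Big)_+^{d-2}.
\]
With respect to this norm, let $[w]_r$ be the distance of $w$ from $\cA$, and
$\langle w\rangle_r$ its distance from the constant tuples
$(\beta,\ldots,\beta)$. Then $[w]_r\leq\langle w\rangle_r$. The computation in
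the next lemma is familiar from the theory of the Kac walk \cite{Caputo}.

\begin{lemma}\label{lem:simplex}
If $\|w\|_r<\infty$, then
\[
  \tfrac13[w]_r^2\leq\Var\Big(\sum_jw_j(rS_j)\Big)\leq2[w]_r^2,\qquad
  \langle w\rangle_r^2\leq2\sum_{i<j}\EE\big(w_i(rS_i)-w_j(rS_j)\big)^2 .
\]
\end{lemma}

\begin{proof}
We may take $r=1$. The ratio $S_2/(1-S_1)$ is independent of $S_1$ and has the
Beta$(1,d-2)$ law. So the self-adjoint operator $v\mapsto\EE[v(S_2)\mid S_1]$
preserves degrees of polynomials, and the orthonormal polynomials $p_m$ of the
law of $S_1$ are eigenfunctions with eigenvalues
$\lambda_m=(-1)^m/\binom{m+d-2}{m}$. If $w_j=\sum_mc_{jm}p_m$, then
\[
  \Var\Big(\sum_jw_j(S_j)\Big)=\sum_{m\geq1}\Big((1-\lambda_m)\sum_jc_{jm}^2
  +\lambda_m\Big(\sum_jc_{jm}\Big)^2\Big).
\]
The term $m=1$ equals $\frac d{d-1}\sum_j(c_{j1}-\bar c)^2$, where $\bar c$ is
the average of the $c_{j1}$. For $m\geq2$ we have
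$(d-1)|\lambda_m|\leq2/d\leq2/3$, so the $m$-th term lies between $\frac13$
and $\frac53$ times $\sum_jc_{jm}^2$. This proves the first assertion. As
$|\lambda_m|\leq\frac12$ for $m\geq1$, we also have
\[
  \EE(w_i(S_i)-w_j(S_j))^2\geq\tfrac12\big(\Var w_i(S_i)+\Var w_j(S_j)\big)
  +(c_{i0}-c_{j0})^2,
\]
and the second assertion follows with $\beta=c_{10}$.
\end{proof}

We measure tuples by the seminorm
\[
  \cN(h)^2:=\int\big(\langle h'\rangle_r^2+\rho(r)^2[h]_r^2\big)\,\nu(\dd r),
\]
which does not change when an element of $\cA$ is added to $h$. For admissible
$h$, Lemma~\ref{lem:simplex} gives
\begin{equation}\label{eq:upper}
  \|s_h\|\leq2\,\cN(h).
\end{equation}

\begin{proposition}\label{prop:structure}
Let $s\in L^2_0(P)$ be orthogonal to $\cZ$. Then $s=\EE[s\mid R]+s_h$ for an
admissible tuple $h$ with $\cN(h)<\infty$.
\end{proposition}

\begin{proof}
Take $h$ from Proposition~\ref{prop:field}, and let $a\in[0,b]$ be maximal
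such that $h$ agrees on $(0,a)$ with an element of $\cA$. Subtracting
$(\beta x,\ldots,\beta x)$ affects neither \eqref{eq:hardy} nor
\eqref{eq:stein}. Since $h(0)=0$, we may thus assume $h=0$ on $(0,a)$.

We claim that $\nu$ is regular above $a$. It suffices to consider a
neighborhood of a finite point $r_0\in(a,b]$. The function $H$ is not constant
on $\{\bx>0\colon|\bx|=r_0\}$. Otherwise $h_i'(x_i)=h_j'(x_j)$ for almost all
pairs with $x_i+x_j<r_0$, because $d\geq3$, and $h$ would agree with an
element of $\cA$ on $(0,r_0)$. So there is $\xi\in\Xi$ for which
$m(r):=\EE[\xi(\bS)H(r\bS)]$ does not vanish at $r_0$. Near $r_0$ the function
$m$ is well defined and smooth, since
$m(r)=\sum_jr^{-1}\int h_j(x)\xi_j(x/r)\,\dd x$ for certain
$\xi_j\in C_c^\infty(0,1)$. If $V$ is a small interval around $r_0$, then
\eqref{eq:stein} applies to all $\vartheta\in C_c^\infty(V)$. This includes
the case $r_0=b$, as $\xi$ has compact support. We obtain
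\[
  \Big|\int\vartheta'\,m\,\dd\nu\Big|\lesssim\|\vartheta\|_{L^2(\nu)},
\]
and replacing $\vartheta$ by $\vartheta/m$ gives
$|\int\vartheta'\,\dd\nu|\lesssim\|\vartheta\|_{L^2(\nu)}$. This is Huber's
criterion for finite Fisher information \cite[Section~4.4]{Huber}. Indeed, by
the Riesz theorem the distributional derivative of $\nu$ on $V$ is $w\nu$ with
$w\in L^2(\nu)$. Thus $\nu$ has a density of bounded variation. Then $w\nu$ is
absolutely continuous, and hence so is this density. The claim follows, and
$h$ is admissible.

Fix $\xi\in\Xi$. If $\vartheta$ is supported in $(a,b)$, integration by parts
in \eqref{eq:stein} gives
\begin{equation}\label{eq:parts}
  \EE\big[(s-\dv h-\rho H)\,\vartheta(R)\,\xi(\bS)\big]=0 .
\end{equation}
If $a>0$ and $\vartheta$ is supported in $(0,a+\varepsilon)$, with
$\varepsilon>0$ small depending on $\xi$, then $\phi$ is supported in
$(0,a)^d$, where $h$ vanishes. So \eqref{eq:parts} holds in this case too.
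These intervals together carry all the mass of $\nu$, including a possible
atom at $a$. Letting $\xi$ run through a countable dense subset of $\Xi$, we
conclude that $s-\dv h-\rho H$ is a function of $R$. Hence
$s=\EE[s\mid R]+s_h$.

Finally, $\int\langle h'\rangle_r^2\,\nu(\dd r)<\infty$ by \eqref{eq:hardy}
and Lemma~\ref{lem:simplex}. The same lemma yields
\[
  \tfrac13\rho(r)^2[h]_r^2\leq\Var(\rho H\mid R=r)
  \leq2\Var(s\mid R=r)+4\langle h'\rangle_r^2 ,
\]
so $\cN(h)<\infty$.
\end{proof}

\subsection{Approximation by smooth fields}

Nothing is known about the size of $\nu$ and $\rho$ near the endpoints. We
therefore approximate by operations that are bounded for each $r$ separately,
with constants independent of $r$.

\begin{lemma}\label{lem:approx}
Every admissible $h$ with $\cN(h)<\infty$ is an $\cN$-limit of elements of
$\cH_\nu$.
\end{lemma}

\begin{proof}
Let $h\neq0$ vanish on $[0,a]$, where $a<b$ and $\nu$ is regular above $a$.

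\emph{Step 1: smoothing.} For $\lambda\in[\frac12,1)$ put
$h^\lambda(x):=h(\lambda x)$. Since $\varpi_{\lambda r}\leq2\varpi_r$, we have
$[h^\lambda]_r^2\leq2[h]_r^2$ and
$\langle(h^\lambda)'\rangle_r^2\leq2\langle h'\rangle_r^2$. For each $r<b$,
$h^\lambda\to h$ in $W^{1,2}(0,r)$ as $\lambda\uparrow1$. So
$\cN(h^\lambda-h)\to0$ by dominated convergence. Average $h^\lambda$ against a
smooth probability density on $(1-2\varepsilon,1-\varepsilon)$ with compact
support. This reduces the lemma to the case that $h$ is smooth on
$(0,b/(1-\varepsilon))$ and vanishes on $[0,a/(1-\varepsilon)]$.

\emph{Step 2: a truncation operator.} Fix a smooth
$\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For $0<t<b$ let $\pi_t$ be the orthogonal projection onto $\cA$
in $L^2(0,t/2)^d$, and put $J_th:=\chi(\cdot/t)(h-\pi_th)$. We claim that
\begin{equation}\label{eq:trunc}
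  [J_th]_r\lesssim[h]_r,\qquad
  \langle(J_th)'\rangle_r\lesssim\langle h'\rangle_r,
\end{equation}
with constants independent of $h$, $t$ and $r<b$. By scaling let $t=1$. For
$r\leq1$ both relations are equalities. For $r\geq1$ we have
$\varpi_r\lesssim1/r$ everywhere and $\varpi_r\gtrsim1/r$ on $(0,\frac12)$. As
$\cA$ is finite-dimensional,
\begin{equation}\label{eq:finite}
  \|\chi\pi_1h\|_r+\|(\chi\pi_1h)'\|_r\lesssim
  r^{-1/2}\|h\|_{L^2(0,1/2)}\lesssim\|\ind_{(0,2)}h\|_r .
\end{equation}
Thus $\|J_1h\|_r\lesssim\|h\|_r$. Since $J_1$ annihilates $\cA$, the first
bound follows. For the second one, subtract an element of $\cA$ so that
$h(0)=0$ and $\|h'\|_r=\langle h'\rangle_r$. As $\varpi_r$ is non-increasing,
$h_j(x)^2\varpi_r(x)\leq x\int_0^x(h_j')^2\varpi_r$, and hence
$\|\ind_{(0,2)}h\|_r\lesssim\|h'\|_r$. Now use \eqref{eq:finite} and
$(J_1h)'=\chi h'+\chi'h-(\chi\pi_1h)'$.

\emph{Step 3: the lower end.} Suppose $a=0$. As $t\downarrow0$, the
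$W^{1,2}$-norm of $J_th$ is $\lesssim\|h'\|_{L^2(0,2t)}\to0$. So
$\cN(J_th)\to0$ by \eqref{eq:trunc} and dominated convergence. We replace $h$
by $(1-\chi(\cdot/t))(h-\pi_th)$, which differs from $h-J_th$ by an element of
$\cA$. In all cases $h$ now vanishes on $[0,a']$ for some $a'>a$.

\emph{Step 4: the upper end.} Let $b<\infty$. Then $a_\nu\leq a$. Multiply $h$
by a smooth cutoff which equals $1$ on $[0,b-\delta]$, vanishes on
$[b,\infty)$ and has derivative $O(1/\delta)$. The product lies in $\cH_\nu$.
For $r\leq b$ we have $\int_{b-\delta}^b\varpi_r\leq(\delta/b)^{d-1}$, and
$d\geq3$. So the error $w$ satisfies $\|w\|_r+\|w'\|_r\lesssim1$, and
\[
  \cN(w)^2\lesssim\int_{(b-\delta,b)}(1+\rho^2)\,\dd\nu\to0
  \qquad(\delta\downarrow0).
\]

Let $b=\infty$. The tuple $\tilde h:=J_th+\pi_th$ equals $h$ on $[0,t]$ and
$\pi_th$ on $[2t,\infty)$. By \eqref{eq:trunc}, $\cN(\tilde h-h)\to0$ as
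$t\to\infty$. If $\tilde h\neq0$, then on some bounded interval $(0,r_1)$ it
agrees with no element of $\cA$, so $[\tilde h]_r^2\gtrsim1/r$ for
$r\geq2r_1$. Then $\cN(\tilde h)<\infty$ shows that $\rho(r)^2/r$ is
$\nu$-integrable at infinity. Hence $a_\nu\leq a<a'$ and
$\tilde h\in\cH_\nu$.
\end{proof}

\subsection{Construction of paths}

\begin{lemma}\label{lem:paths}
For every $h\in\cH_\nu$ we have $s_h+L^2_0(R)\subseteq\cT$.
\end{lemma}

\begin{proof}
Let $w$ be bounded and continuous on $(0,\infty)$. After normalization,
$(1+tw(R))P$ is a path with score $w(R)-\EE w(R)$. As $\cT$ is closed, this
settles $h=0$.

Now let $h\neq0$ vanish on $[0,a]$, where $a>a_\nu$. Choose $r_1>a$ such that
$h_j(x)=\beta_j+\beta x$ for $x\geq r_1$. Let $h_0$ be smooth, zero on $[0,a]$
and equal to $\sum_j\beta_j+\beta r$ for $r\geq r_1$. If $b<\infty$, take
$h_0=0$. For small $t$ the maps
\[
  \Phi_t(\bx):=(x_j+th_j(x_j))_j,\qquad r\mapsto r+th_0(r)
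\]
are diffeomorphisms of $(0,\infty)^d$ and of $(0,\infty)$. They fix
$\{|\bx|\leq a\}$ and $(0,a]$ pointwise, and so preserve the complements. Define
$\tau_t(\bx)$ by $\tau_t+th_0(\tau_t)=|\Phi_t(\bx)|$. Let $Q_t$ be the measure
which equals $(1+tw(R))P$ on $\{|\bx|\leq a\}$ and which on $\{|\bx|>a\}$ has
density
\begin{equation}\label{eq:path}
  g(\tau_t(\bx))\,\big(1+tw(\tau_t(\bx))\big)\prod_j\big(1+th_j'(x_j)\big).
\end{equation}

We differentiate its square root. The function $B:=H-h_0(|\bx|)$ is bounded.
Hence $\tau_t=|\bx|+O(t)$ and $\partial_t\tau_t=B+O(t)$ uniformly. If all
$x_j\geq r_1$, then $B=0$ and $\tau_t=|\bx|$. So the factor $g(\tau_t)$ varies
only on
\[
  \Omega:=\{\bx>0\colon|\bx|>a,\ \min\nolimits_jx_j<r_1\}.
\]
The slices $\{|\bx|=r\}$ of $\Phi_t(\Omega)$ have area $\lesssim r^{d-2}$. By
a change of variables, the operators $v\mapsto v\circ\tau_t$ are therefore
uniformly bounded from $E:=L^2((a,\infty),r^{d-2}\dd r)$ to $L^2(\Omega)$.
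They are strongly continuous at $t=0$, because this is true on the dense
subspace of continuous functions with compact support. The function
$\gamma:=\sqrt g$ is locally absolutely continuous with
$\gamma'=\frac12\rho\gamma$, as one sees by approximating it by
$\sqrt{g+\varepsilon}$. Moreover $\gamma'\in E$, since $a>a_\nu$. Consequently,
\[
  \frac{\gamma(\tau_t)-\gamma(|\bx|)}{t}
  =\frac1t\int_0^t\gamma'(\tau_u)\,\partial_u\tau_u\,\dd u
  \ \longrightarrow\ \gamma'(|\bx|)\,B\qquad\text{in }L^2(\Omega).
\]
The square roots of the other factors in \eqref{eq:path} have uniformly
bounded, pointwise convergent difference quotients. Thus $Q_t$ is finite for
small $t$, and its normalization $P_t$ is differentiable in quadratic mean.
The score is the centered version of
\[
  \dv h+\rho(R)\big(H-h_0(R)\big)+w(R).
\]

The image of $P_t$ under $\Phi_t$ is the law of a vector $R'\bS$ with $R'$
independent of $\bS$, and $\Phi_t$ acts coordinatewise and increasingly. If
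$b<\infty$, then $P_t$ is concentrated on $(0,b)^d$, since $g$ and $h$ vanish
on $[b,\infty)$. By Theorem~\ref{thm:MN}, $P_t\in\cM$. Its score has the form
$s_h+v(R)+w(R)-\EE w(R)$ with a fixed $v(R)\in L^2_0(R)$. Varying $w$ and
taking the closure proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
The first set is contained in the second by Lemma~\ref{lem:constraints}. The
second is contained in the third by Proposition~\ref{prop:structure},
Lemma~\ref{lem:approx} and \eqref{eq:upper}. The third is contained in the
first by Lemma~\ref{lem:paths}, since $\cT$ is closed.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

By Theorem~\ref{thm:tangent}, $\cT$ is a closed linear space, and the law of
the process $\GG_C$ in \eqref{eq:G} depends only on $C$.

\subsection{The reweighted empirical process}

\begin{proposition}\label{prop:clt}
If the $n$-th sample is drawn from $Q_n\in\cM_n(P,c)$, then
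\[
  \sqrt n\,(\tilde F_n-F_{Q_n})\Rightarrow\ZZ\circ\bF
  \qquad\text{in }\ell^\infty(\R^d),
\]
where $F_{Q_n}$ is the distribution function of $Q_n$.
\end{proposition}

\begin{proof}
Write $\tilde O(\varepsilon_n)$ for a term which is bounded in probability
after division by $\varepsilon_n$ and by some fixed power of $L$. Put
\[
  \zeta:=(\zeta_l)_{l\leq L},\quad\Gamma:=P\zeta\zeta^\top,\quad
  \ind_{\by}:=\ind_{(-\infty,\by]},\quad\WW_n:=\sqrt n\,(\PP_n-Q_n),
\]
and note that $\|Q_n-P\|_{TV}\leq2c/\sqrt n$.

We use standard facts about a kernel of degree $m\leq n$ bounded by $2$ (see
\cite{Hoeffding}). Its V-statistic and its U-statistic differ by $O(m^2/n)$.
The U-statistic has variance at most $4m/n$. By the Hoeffding decomposition,
its $L^2$-distance from its H\'ajek projection is at most $2m/n$. We apply
these facts to $\kappa_l$, and conditionally on $\bY_i$ to
$\kappa_l(\bY_i,\cdot)$. Together with $\theta_l(Q_n)=0$ and
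\eqref{eq:taylor} they give
\[
  \sqrt n\,\hat\theta=\WW_n\zeta+\tilde O(n^{-1/2}),\qquad
  \PP_n|\hat\zeta-\zeta|=\tilde O(n^{-1/2}).
\]
Since the orthants form a Vapnik--Chervonenkis class, the maximal inequality
\cite[Theorem~2.14.1]{VW} then yields
\[
  \hat\Gamma-\Gamma=\tilde O(n^{-1/2}),\qquad
  \sup_{\by}\big|\PP_n(\ind_{\by}\hat\zeta)-P(\ind_{\by}\zeta)\big|
  =\tilde O(n^{-1/2}).
\]
The inverses of $\hat\Gamma+L^{-1}I$ and $\Gamma+L^{-1}I$ have operator norm
at most $L$. Hence the weights \eqref{eq:weights} are
$n^{-1}(1+\tilde O(n^{-1/2}))$ uniformly in $i$, and are all positive with
probability tending to one. Uniformly in $\by$ we obtain
\begin{equation}\label{eq:expansion}
  \sqrt n\,(\tilde F_n-F_{Q_n})(\by)
  =\WW_n(\ind_{\by}-B_L\ind_{\by})+\tilde O(n^{-1/2}),
\end{equation}
where $B_Lv:=\zeta^\top(\Gamma+L^{-1}I)^{-1}P(v\zeta)$.

On $L^2(P)$ we have $I-B_L=(I+LA_L)^{-1}$ with
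$A_Lv:=\sum_{l\leq L}P(v\zeta_l)\zeta_l$. So $B_L$ is a contraction which
vanishes on $\cZ^\perp$. For $l\leq L$ the function $v:=(I-B_L)\zeta_l$
satisfies $v+LA_Lv=\zeta_l$, and therefore
\[
  \|v\|^2\leq P(v\zeta_l)-L\big(P(v\zeta_l)\big)^2\leq\frac1{4L}.
\]
Thus $B_L$ converges strongly to the projection onto $\cZ$. By
Theorem~\ref{thm:tangent}, $v-B_Lv-Pv\to\Pi v$ for every $v\in L^2(P)$.
Moreover, $\|B_Lv\|_\infty\lesssim L^q\|v\|$ for a fixed $q$. The covariances
of the functions $\ind_{\by}-B_L\ind_{\by}$ under $Q_n$ and under $P$ therefore
differ by $o(1)$. Lindeberg's theorem gives convergence of the
finite-dimensional distributions in \eqref{eq:expansion}.

It remains to prove asymptotic equicontinuity with respect to
$|\bF(\by)-\bF(\by')|$. For $\WW_n\ind_{\by}$ this follows from the uniform
Donsker property of the orthants \cite[Section~2.8]{VW}. For the other term,
$Q_n(B_Lv)^2\leq(1+o(1))\|v\|^2$ uniformly in $v$. Rosenthal's inequality
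gives, for $p>2d$,
\[
  \EE|\WW_nB_Lv|^p\lesssim\big(Q_n(B_Lv)^2\big)^{p/2}
  +n^{1-p/2}\|B_Lv\|_\infty^p\lesssim\|v\|^p .
\]
As an element of $L^2(P)$, $\ind_{\by}$ equals $\ind\{\bU\leq\bu\}$ with
$\bu=\bF(\by)$, and
$\|\ind\{\bU\leq\bu\}-\ind\{\bU\leq\bv\}\|^2\leq|\bu-\bv|$. By Kolmogorov's
criterion the processes $\bu\mapsto\WW_nB_L\ind\{\bU\leq\bu\}$ are tight in
$\BB$.
\end{proof}

\subsection{Efficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To prove (1) we may pass to subsequences. Take densities $q_n,p$ of $Q_n,P$
with respect to a common measure. The functions
$v_n:=\sqrt n\,(\sqrt{q_n}-\sqrt p)$ have $L^2$-norm at most $c$, and
$\sqrt n\,(q_n-p)=2v_n\sqrt p+v_n^2/\sqrt n$. Hence
\[
  \sqrt n\,(Q_n-P)=s_nP+O(n^{-1/2})
\]
in total variation, where $s_n:=2v_n/\sqrt p$ is bounded in $L^2(P)$. Assume
that $s_n$ converges weakly to $s$. Then $Ps=0$, and $s\perp\cZ$ by
\eqref{eq:taylor} and Lemma~\ref{lem:constraints}. So $s\in\cT$ by
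Theorem~\ref{thm:tangent}. The indicators $\ind_{\by}$ form a relatively
compact subset of $L^2(P)$. Therefore $\sqrt n\,(F_{Q_n}-F)\to z^s\circ\bF$
uniformly. Proposition~\ref{prop:clt}, Lemma~\ref{lem:delta} and the extended
continuous mapping theorem \cite[Theorem~1.11.1]{VW} give
\begin{equation}\label{eq:shifted}
  \sqrt n\,(C_{Q_n}-C)\to\dot C_s,\qquad
  \sqrt n\,(\tilde C_n-C)\Rightarrow\GG_C+\dot C_s\in\cS .
\end{equation}

Let $\delta_n(z)$ be the distance of $z\in\BB$ from the set
$\sqrt n\,(\Car-C)$. The functions $\delta_n$ are $1$-Lipschitz, and
$\delta_n(\dot C_v)\to0$ for every $v\in\cT$ by \eqref{eq:Cdot}. So
$\delta_n(z_n)\to0$ whenever $z_n\to z\in\cS$. By \eqref{eq:proj} and
\eqref{eq:shifted},
\[
  \sqrt n\,\|\hat C_n-\tilde C_n\|_\infty
  \leq\delta_n\big(\sqrt n\,(\tilde C_n-C)\big)+n^{-1/2}\to0
\]
in probability. This proves (1). As (1) holds along every sequence
$Q_n\in\cM_n(P,c)$, the maximal risk of $\hat C_n$ over $\cM_n(P,c)$ converges
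to $\EE\,\ell(\GG_C)$. The remaining assertions follow from
Theorems~\ref{thm:HLC} and~\ref{thm:tangent}.
\end{proof}

\begin{corollary}\label{cor:plugin}
\leavevmode
\begin{enumerate}
\item Let $\mu\colon\Car\to\R$ be Lipschitz for the uniform norm, and let
$\iota\in L^2(P)$ satisfy $(\mu(C_{P_t})-\mu(C))/t\to\EE[\iota s]$ along every
path with score $s$. If $T_n\in\Car$ and $\sqrt n\,(T_n-C)\Rightarrow\GG_C$,
in particular if $T_n=\hat C_n$, then $\sqrt n\,(\mu(T_n)-\mu(C))$ is
asymptotically centered normal with the efficient variance $\|\Pi\iota\|^2$.
\item Normalize generators by $\varphi(\frac12)=1$, and let $\hat\varphi_n$
belong to $\hat C_n$. On every compact subinterval of $(0,1)$, the three
assertions of Theorem~\ref{thm:main} hold for $\hat\varphi_n$ as an estimator
of $\varphi$, with a continuous linear image of $\GG_C$ as the limit.
\end{enumerate}
\end{corollary}

\begin{proof}
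Let $D_n\in\Car$ satisfy $\sqrt n\,(D_n-C)\to z\in\cS$.

(1) By the Lipschitz property, $\dot\mu(\dot C_s):=\EE[\iota s]$ extends to a
bounded linear functional on $\cS$. Comparing $D_n$ with paths shows that
$\sqrt n\,(\mu(D_n)-\mu(C))\to\dot\mu(z)$. By \eqref{eq:G}, $\dot\mu(\GG_C)$
has variance $\sum_i\EE[\iota e_i]^2=\|\Pi\iota\|^2$.

(2) Let $\varphi_n$ belong to $D_n$. Convergence of Archimedean copulas
implies convergence of their normalized generators
\cite[Proposition~6]{GNZ}. By convexity, $\varphi_n'\to\varphi'$ locally
uniformly on $(0,1)$. Put $q_n(r):=\sqrt n\,(\varphi_n(\psi(r))-r)$. The
identity $\varphi_n(D_n(u,v,1,\ldots,1))=\varphi_n(u)+\varphi_n(v)$, valid
where $D_n>0$, gives
\[
  q_n(r)-q_n(x)-q_n(r-x)\to\frac{z(\psi(x),\psi(r-x),1,\ldots,1)}{f(r)},
\]
uniformly for $0\leq x\leq r$ and $r$ in compact subsets of $(0,b)$. Averaging
over $x$ shows that $\eta_n(r):=q_n(r)-\frac2r\int_0^rq_n$ converges locally
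uniformly to a continuous linear image of $z$. Since
$(r^{-2}\int_0^rq_n)'=\eta_n(r)/r^2$ and $q_n(1)=0$, we have
\[
  q_n(r)=\eta_n(r)-r\,\eta_n(1)+2r\int_1^r\frac{\eta_n(t)}{t^2}\,\dd t .
\]
So $q_n$ also converges to a continuous linear image of $z$. The delta method
applied to \eqref{eq:shifted}, which holds for $\hat C_n$ as well, gives the
convergence. The theorems quoted for Theorem~\ref{thm:HLC} give the lower
bounds.
\end{proof}

\subsection{Inefficiency of the empirical Kendall distribution}

The function $K_n$ is the empirical distribution function of the numbers
$\PP_n(-\infty,\bY_i]$. The usual variants, such as the one in \cite{GNZ},
change these numbers by $O(1/n)$, which does not affect what follows.

The $m$-th moment of the Kendall distribution is $\mu_m(C)=\int C^m\,\dd C$.
This functional is Lipschitz. Indeed, $|C^m-D^m|\leq m|C-D|$, and since $D^m$
is a distribution function, Fubini's theorem gives
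$|\int D^m\,\dd(C-D)|\leq2^d\|C-D\|_\infty$. The $m$-th moment of $K_n$ is a
V-statistic with bounded kernel. Up to a constant, its influence function is
\begin{equation}\label{eq:IF}
  \iota_m=\psi(R)^m+m\,v_{\psi^{m-1}}(\bX),\qquad
  v_w(\bx):=\int w(t)\,\PP(t\bS<\bx)\,\nu(\dd t),
\end{equation}
and $\iota_m$ is a gradient of $\mu_m$ as in Corollary~\ref{cor:plugin}. So
the two asymptotic variances to be compared are $\Var\iota_m$ and
$\|\Pi\iota_m\|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:kendall}]
(1) By Corollary~\ref{cor:plugin} it suffices to find $m$ with
$\iota_m\notin\cT+\R$. Suppose there is none. Since $L^2_0(R)\subseteq\cT$,
\eqref{eq:IF} and the Weierstrass theorem give $v_w\in\cT+\R$ for every
continuous $w$ with compact support in $(0,b)$. As $\nu$ is not a point mass,
its support contains some $t\in(0,b)$. Letting $w\nu$ tend to the point mass
at $t$ shows that $v(\bx):=\PP(t\bS<\bx)$ belongs to $\cT+\R$.

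The function $v$ is Lipschitz. It vanishes if some $x_j=0$, and it is positive
if $\bx>0$ and $|\bx|>t$. So it is not constant on any simplex
$\{|\bx|=r\}$ with $r>t$. The tuple $h$ which
Proposition~\ref{prop:structure} assigns to $v-\EE v$ is therefore nonzero,
and $\nu$ is regular above some $a<b$. Hence there are infinitely many
$r\in(t,b)$ for which
\begin{equation}\label{eq:additive}
  v(\bx)=\text{const}+\sum_jw_j(x_j)\quad\text{a.e. on }\{|\bx|=r\},
  \qquad w_j:=h_j'+\rho(r)h_j .
\end{equation}

Let $d\geq4$ and fix such an $r$. The distributions $w_i'(x_i)-w_j'(x_j)$ are
bounded on $\{x_i+x_j<r\}$, so the $w_j$ have locally Lipschitz versions on
$[0,r)$. Thus \eqref{eq:additive} extends to the relative interior of each
face $\{x_p=0\}$, where $v=0$. Such a face has at least three coordinates, so
the $w_j'$ with $j\neq p$ all equal the same constant. Varying $p$ shows that
$v$ is constant on the simplex, a contradiction.

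Let $d=3$ and $\Theta(x):=(1-x/t)_+^2$. By inclusion and exclusion,
$v=1+\sum_j(\Theta(r-x_j)-\Theta(x_j))$ on $\{|\bx|=r\}$. By
Lemma~\ref{lem:simplex}, $w_1-\Theta(r-\cdot)+\Theta$ is affine on $(0,r)$.
Hence $h_1\in C^2(0,r)$ and, almost everywhere on $(0,r)$,
\[
  h_1'''+\rho(r)h_1''=2t^{-2}\big(\ind\{x>r-t\}-\ind\{x<t\}\big).
\]
Subtract these identities for two radii $r<r'$. The left side becomes
continuous on $(0,r)$, while the right side jumps at $r-t$. This is again a
contradiction.

(2) At independence the $X_j$ are independent standard exponential variables
and $\rho=-1$. All product measures with continuous margins lie in $\cM$. So
Theorem~\ref{thm:tangent} shows that $\cT$ is the closed span of $L^2_0(R)$
and the centered functions of single coordinates. Let $\Lambda_m$ be the
Laguerre polynomials. By their addition formula, the sums
$\sum_{|\alpha|=m}\prod_j\Lambda_{\alpha_j}(X_j)$ are the orthogonal
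polynomials in $R$, with squared norms $n_m:=\binom{m+d-1}{m}$. The orthogonal
complement in $\cT$ of the functions of single coordinates thus has the
orthogonal basis
\[
  E_m:=\sum_{|\alpha|=m}\prod_j\Lambda_{\alpha_j}(X_j)-\sum_j\Lambda_m(X_j),
  \qquad\|E_m\|^2=n_m-d\geq\frac{n_m}2,\qquad m\geq2 .
\]
For a polynomial $q$, \eqref{eq:IF} shows that $\int q\,\dd K_n$ has influence
function
\[
  q(e^{-R})+\int_{0<\bx<\bX}q'(e^{-|\bx|})\,e^{-|\bx|}\,\dd\bx
\]
up to a constant. Let $q$ run through the Taylor polynomials of the logarithm
at $1$. Then $q(u)\downarrow\ln u$ and $q'(u)\uparrow1/u$ on $(0,1]$, so these
functions converge in $L^2$ to $\iota:=\prod_jX_j-R$. Since
$X_j=1-\Lambda_1(X_j)$, we have $\Var\iota=2^d-1-d$ and
\begin{align*}
  \|\Pi\iota\|^2&=\sum_{m=2}^d\frac{\binom dm^2}{n_m-d}
  \leq2\sum_{m=0}^d\frac{\binom dm^2}{n_m}
  =2\,\Big\|\EE\Big[\prod_jX_j\Bigm|R\Big]\Big\|^2\\
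  &=\frac{2\,\EE R^{2d}}{(\EE R^d)^2}
  =\frac{2\,(3d-1)!\,(d-1)!}{((2d-1)!)^2}.
\end{align*}
By Stirling's formula this is $O((27/16)^d)$. A Taylor polynomial of
sufficiently high degree therefore has the required property.
\end{proof}

\subsection{Conclusion}

Theorem~\ref{thm:tangent} also shows when it costs nothing that the radial
variables are unobserved.

\begin{corollary}\label{cor:oracle}
Suppose that $a_\nu=b$, which holds in particular if the Williamson measure of
$C$ is singular with respect to Lebesgue measure. Then $\hat C_n$ attains the
information bound of the model in which a sample of size $n$ from the
Williamson measure is observed directly.
\end{corollary}

\begin{proof}
Here $\cH_\nu=\{0\}$, so $\cT=L^2_0(R)$. This is the tangent space of the
model in which $R$ is observed and its law is unrestricted. It is generated by
the paths $(1+tw(R))P$, which lie in both models, so the two bounds agree. If
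$\nu$ is singular, it is not regular above any $a<b$.
\end{proof}

\begin{remark}\label{rem:final}
Three comments on the scope of the results are in order.
\begin{enumerate}
\item The proof shows that Theorem~\ref{thm:main} also holds for the
reweighted copula $\tilde C_n$, whose computation needs only rank statistics
and one linear system. The step \eqref{eq:proj} serves to obtain a member of
$\Car$. We give no algorithm for this step, and our optimality statements are
asymptotic for fixed $d$.
\item Averaging bivariate statistics is in general not efficient either. At
independence, Kendall's tau of a pair has influence function
$2(2e^{-X_1}-1)(2e^{-X_2}-1)$, and
$2e^{-x}-1=\sum_{m\geq1}2^{-m}\Lambda_m(x)$. The average of all pairwise
sample taus has asymptotic variance $8/(9d(d-1))$, whereas the pairwise tau of
$\hat C_n$ has asymptotic variance
\[
  4\sum_{m\geq2}\frac{(m-1)^2\,4^{-m}}{n_m-d}.
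\]
The ratio of the second variance to the first tends to $9/16$ as
$d\to\infty$.
\item The bivariate case is not covered. The constraints \eqref{eq:theta}
involve three coordinates, Lemma~\ref{lem:simplex} fails for $d=2$, and
bivariate generators need not be differentiable.
\end{enumerate}
\end{remark}

\section*{Declaration on the use of AI tools}
This manuscript, including its proofs, was produced by the AI system Claude
(Anthropic).

\end{document}
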